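\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eng}{\mathcal{E}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Infinite quantum graphs with prescribed spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which sequences can be the whole spectrum of an infinite quantum graph with shrinking edges. We first prove that an increasing sequence $\lambda_n\to\infty$ is the spectrum of a half-line of edges joined by $\delta$-couplings if and only if $\sqrt{\lambda_{n+1}}-\sqrt{\lambda_n}\to0$. We then show that every nonnegative sequence with this property is also the spectrum of a chain with Kirchhoff conditions, provided the masses of the edges are chosen independently of their lengths. In particular, the distinct ordinates of the zeros of the Riemann zeta function are exactly the wave numbers of a quantum graph. The Kirchhoff case rests on a result of independent interest: every discrete set of reals whose gaps tend to zero at infinity is the support of a positive crystalline measure. Finally, we give a necessary condition for arbitrary graphs of infinite length.
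\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Quantum graphs are standard models in spectral theory and quantum chaos, see \cite{BK13,KS97}, and \cite{KN23,DKMPT} for infinite graphs. A basic inverse problem asks which sequences of numbers occur as their spectra. This paper solves the problem for the simplest infinite graph, a chain of edges joined by $\delta$-couplings. We also obtain a general existence theorem for chains with weighted Kirchhoff conditions.

The earlier results known to us prescribe only a part of the spectrum. Colin de Verdi\`ere \cite{CdV87} prescribed finitely many eigenvalues of manifolds and domains, using graphs as an intermediate step. The essential spectrum of a Neumann Laplacian was prescribed in \cite{HSS91}, and together with a part of the discrete spectrum in \cite{HKP97}. Behrndt and Khrabustovskyi \cite{BKh22} survey these results and extend them to chains with point interactions. Classical inverse theory \cite{KK74} does produce a string with a given discrete spectrum, but it gives no control on the mass distribution. On a quantum graph the operator must be the free Laplacian along each edge, and this constrains the spectrum at all frequencies at once.

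The best known test case is the sequence of zeros of the Riemann zeta function, whose analogy with quantum spectra is reviewed in \cite{BKe99}. Endres and Steiner \cite{ES10} showed that compact graphs cannot produce it, because the zeros have a counting function of order $k\log k$. Egger and Steiner \cite{ES11} studied an infinite chain with $\delta$-couplings, whose decoupled limit has this order of growth. Kuipers, Hummel and Richter \cite{KHR14} found graphs with the right oscillating part of the density of states, but with a different smooth part and hence a different spectrum. To our knowledge it has remained open whether a quantum graph with local vertex conditions can have exactly the zeros as its wave numbers.

Our weighted setting follows Alonso-Ruiz, Kelleher and Teplyaev \cite{AKT16}. Their fractal quantum graphs carry the energy on a hierarchy of ever shorter edges, and the mass of an edge is scaled independently of its length. Each generation of edges contributes to the spectrum only above its own frequency scale. According to the relation between the two scalings, the eigenvalue counting function on the Hanoi attractor grows like $\lambda^{1/2}$, like $\lambda^{1/2}\log\lambda$, or like a larger power. The critical order is that of the squared Riemann zeros. Our chains also have ever shorter edges, but no self-similarity, and we tune each generation separately. This controls the eigenvalues themselves, and not only their growth.

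The tuning is done on the spectral measure, where the problem is essentially linear. Its atoms are fixed but their masses are free. An initial piece of the chain depends only on the Fourier transform of the measure on a bounded interval. When the next piece is cut into very short edges, the error lies at high frequencies, where the atoms are dense enough to absorb it. We use three classical tools: Beurling's balayage \cite{Beu89}, Krein's theory of accelerants \cite{Kre55,Den06}, and Schur's algorithm, known for layered media as layer stripping \cite{Gou61}. Periodic approximations of spectral measures were used in inverse problems in \cite{MP23,PZ23}.

\section{Main Results}

A \emph{chain} is the half-line with vertices $0=x_0<x_1<x_2<\cdots$, $x_j\to\infty$. Its edges are $[x_j,x_{j+1}]$, with lengths $\ell_j=x_{j+1}-x_j$. Given real numbers $\alpha_j$, consider $-d^2/dx^2$ on the continuous, compactly supported, edgewise $H^2$ functions with
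\begin{equation}\label{e-delta}
y'(0)=\alpha_0y(0),\qquad y'(x_j+)-y'(x_j-)=\alpha_jy(x_j),\quad j\ge1.
\end{equation}
We call any self-adjoint extension of this operator in $L^2(0,\infty)$ a \emph{$\delta$-Laplacian}. Sections~\ref{sec-basics} and~\ref{sec-meas} collect the tools, and Section~\ref{sec-delta} proves the following characterization.

\begin{theorem}\label{thm-delta}
Let $\lambda_0<\lambda_1<\cdots$ be real numbers tending to infinity. There is a chain with a $\delta$-Laplacian whose spectrum is $\{\lambda_n\}_{n\ge0}$ if and only if
\begin{equation}\label{e-gap}
\lim_{n\to\infty}\big(\sqrt{\lambda_{n+1}}-\sqrt{\lambda_n}\big)=0.
\end{equation}
In this case the operator can be chosen essentially self-adjoint on the functions above, with simple eigenvalues.
\end{theorem}

Next we consider chains without any potential at the vertices. Given weights $a_j>0$, let $a=a_j$ on the $j$-th edge. The \emph{Kirchhoff Laplacian} is the operator in $L^2(a\,dx)$ associated with the energy $\int a|u'|^2dx$. It acts as $-d^2/dx^2$ on each edge, with $u$ and $au'$ continuous and $u'(0)=0$.

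\begin{theorem}\label{thm-kirch}
Every sequence $0\le\lambda_0<\lambda_1<\cdots$ that tends to infinity and satisfies \eqref{e-gap} is the spectrum of the Kirchhoff Laplacian of a weighted chain. The eigenvalues are simple, and the edge lengths can be chosen to be dyadic rationals.
\end{theorem}

\begin{remark}
In the coordinate $\xi=\int dx/a$ the energy is $\int|du/d\xi|^2d\xi$, and the $j$-th edge has length $\ell_j/a_j$ and mass $a_j\ell_j$. These are the conventions of \cite{AKT16}. Multiplication by $\sqrt a$ gives instead an unweighted chain whose vertex scattering matrices do not depend on the energy. In both theorems $\ell_j\to0$, since the spectrum is discrete.
\end{remark}

Theorem~\ref{thm-kirch} is derived in Section~\ref{sec-kirch} from a statement about Fourier transforms, which we prove in Section~\ref{sec-cryst}. A tempered measure is \emph{crystalline} \cite{Mey16} if both it and its Fourier transform are atomic measures with locally finite supports.

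\begin{theorem}\label{thm-cryst}
Let $Z\subset\R$ be locally finite and unbounded in both directions, and suppose that the distance between neighboring points of $Z$ tends to zero at $\pm\infty$. Then there are numbers $w_z>0$ such that $\sigma=\sum_{z\in Z}w_z\delta_z$ is a translation bounded crystalline measure. The support of $\widehat\sigma$ can be chosen to consist of dyadic rationals.
\end{theorem}

Kurasov and Sarnak \cite{KSa20} obtained positive crystalline measures from compact quantum graphs, and their supports have finite density. Summation formulas with coefficients of varying sign on denser sets come from Fourier interpolation, see \cite{KNS23,BRS23}. In Theorem~\ref{thm-cryst} the support is prescribed, the masses are positive, and no rate is required of the gaps.

By a theorem of Littlewood, the gaps between consecutive ordinates of the nontrivial zeta zeros tend to zero \cite[Chapter IX]{Tit86}. We therefore have the following unconditional statement.

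\begin{corollary}\label{cor-zeta}
Let $\gamma_0<\gamma_1<\cdots$ be the distinct positive ordinates of the nontrivial zeros of the Riemann zeta function. Then $\{\gamma_n^2\}$ is the spectrum of a $\delta$-Laplacian on a chain, and also of a Kirchhoff Laplacian on a weighted chain. Moreover, $\{\pm\gamma_n\}$ is the support of a positive crystalline measure.
\end{corollary}

\begin{remark}
The graphs are built from the ordinates, so the corollary says nothing about the Riemann hypothesis. It shows rather that being the spectrum of a quantum graph, or the support of a quasicrystal in the sense of Dyson \cite{Dys09}, is not an arithmetic property. The same conclusions hold for $\lambda_n=\log(n+1)$, and for $\lambda_n=n^{2/d}$ with any spectral dimension $d>1$.
\end{remark}

The last section shows that an averaged form of \eqref{e-gap} is necessary on every graph of infinite length, whatever the vertex conditions. It also shows that this averaged form is not sufficient in Theorem~\ref{thm-kirch}.

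\section{Strings and their spectral measures}\label{sec-basics}

We write $\widehat\eta(s)=\int e^{-isk}d\eta(k)$ and $\C_+=\{\Im\zeta>0\}$.

A \emph{string} is a measurable function $a\colon[0,\infty)\to(0,\infty)$ such that $\log a$ is locally bounded. Let $H_a$ be the operator in $L^2(a\,dx)$ associated with the closed form
\[
\eng_a(u,v)=\int_0^\infty au'\bar v'\,dx ,
\]
defined on all locally absolutely continuous functions in $L^2(a\,dx)$ of finite energy. This is a Sturm--Liouville operator with a Neumann condition at $0$. It is in the limit point case at infinity. Indeed, $R(x)=\int_0^x dt/a$ solves $(aR')'=0$ and $\int_1^\infty dx/(aR^2)<\infty$, so $\int aR^2dx=\infty$ by the Cauchy--Schwarz inequality.

For $\zeta\in\C_+$ let $u_\zeta$ be the element of the form domain such that
\begin{equation}\label{e-weyl}
\eng_a(u_\zeta,v)-\zeta^2\int_0^\infty au_\zeta\bar v\,dx=\bar v(0)\qquad\text{for all }v\text{ in the form domain}.
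\end{equation}
It solves $-(au')'=\zeta^2au$ with $(au')(0)=-1$. By Weyl--Titchmarsh theory \cite[Chapter 9]{Tes14} there is a unique even positive measure $\sigma_a$ on $\R$ such that
\begin{equation}\label{e-sigma}
u_\zeta(0)=\int_\R\frac{d\sigma_a(k)}{k^2-\zeta^2},
\end{equation}
and $H_a$ is unitarily equivalent to multiplication by $k^2$ on the even functions in $L^2(\sigma_a)$. Thus $H_a$ has simple eigenvalues $\lambda_n$, and no other spectrum, as soon as the support of $\sigma_a$ is $\{\pm\sqrt{\lambda_n}\}$.

Weighted chains are the piecewise constant strings. To obtain $\delta$-Laplacians, fix $\kappa\ge0$ and let $a=\psi^2$, where $\psi$ is positive, continuous, and satisfies $\psi''=\kappa^2\psi$ on each edge of a chain. A direct computation shows that $u\mapsto\psi u$ carries $H_a-\kappa^2$ to the $\delta$-Laplacian with
\begin{equation}\label{e-alpha}
\alpha_0=\frac{\psi'(0)}{\psi(0)},\qquad\alpha_j=\frac{\psi'(x_j+)-\psi'(x_j-)}{\psi(x_j)}.
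\end{equation}

\begin{definition}
An \emph{accelerant} on $(-T,T)$ is a real even function $A\in L^2(-T,T)$ such that
\[
\int_0^T|g|^2ds+\int_0^T\!\!\int_0^TA(s-s')g(s)\overline{g(s')}\,ds\,ds'>0\qquad\text{for all nonzero }g\in L^2(0,T).
\]
\end{definition}

We shall use the following theorem of Krein \cite{Kre55}. The version for square integrable coefficients, and the passage from Krein systems to second order operators, can be found in \cite{Den06}.

\begin{theorem}[Krein]\label{thm-krein}
Let $a(x)=\exp\big(2\int_0^xq\big)$ with $q$ real and locally square integrable, and let $X>0$. Then $\widehat{\sigma_a}=2\delta_0+2A$ on $(-2X,2X)$, where $A$ is an accelerant that depends only on $q|_{(0,X)}$. The map $q|_{(0,X)}\mapsto A$ is a bijection from the real space $L^2(0,X)$ onto the set of accelerants on $(-2X,2X)$, and it is continuous for the $L^2$ norms.
\end{theorem}

In particular, two coefficients agree on $(0,X)$ if and only if their accelerants agree on $(-2X,2X)$.

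\section{Measures on a set with shrinking gaps}\label{sec-meas}

From now on $Z$ is as in Theorem~\ref{thm-cryst}. Since $\#(Z\cap[-R,R])/R\to\infty$, Jensen's formula shows that
\begin{equation}\label{e-uniq}
\text{an entire function of exponential type that vanishes on $Z$ is zero.}
\end{equation}
Let $\pr(k)$ be the point of $Z$ nearest to $k$, the smaller one in case of a tie. Put
\[
\omega(K)=\sup_{|k|\ge K}|\pr(k)-k|,\qquad\tau=\pr_*(dk)=\sum_{z\in Z}\tau_z\delta_z .
\]
Then $\omega(0)<\infty$, $\omega(K)\to0$ as $K\to\infty$, and $\tau_z>0$.

Let $\M$ be the space of real measures with $\|\eta\|:=\sup_x|\eta|([x,x+1])<\infty$. We identify a bounded function $W$ with the measure $W\,dk$. Let $B_T$ be the space of real continuous $f\in L^1(\R)$ such that $\widehat f$ is supported in $[-T,T]$. Bernstein's inequality $\|f'\|_1\le T\|f\|_1$ gives
\begin{equation}\label{e-bern}
\sum_{n\in\Z}\sup_{[n,n+1]}|f|\le(1+T)\|f\|_1,\qquad f\in B_T .
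\end{equation}
Hence the seminorm
\[
|\eta|_T:=\sup\Big\{\int f\,d\eta\;\colon\;f\in B_T,\ \|f\|_1\le1\Big\}
\]
is finite on $\M$. We also note that
\begin{equation}\label{e-vanish}
\text{if }\eta\in\M\text{ and }\widehat\eta=0\text{ on }(-T,T),\text{ then }\int f\,d\eta=0\text{ for all }f\in B_{T'},\ T'<T .
\end{equation}
To see this, write $f=f*\varphi$ with a Schwartz function $\varphi$ such that $\widehat\varphi$ is supported in $(-T,T)$. Taking real and imaginary parts extends \eqref{e-vanish} to complex $f$.

Finally, we use the Fej\'er kernel $\chi(k)=(\sin\pi k/\pi k)^2$. It satisfies $0\le\chi\le\chi(0)=1$, and its Fourier transform is $(1-|s|/2\pi)_+$.

\begin{lemma}\label{lem-move}
For each $T$ there is $C$ such that for all $\eta\in\M$, $K\ge0$ and $f\in B_T$,
\[
\int|f\circ\pr-f|\,d|\eta|\le C\big(\omega(K)\|\eta\|+|\eta|([-K,K])\big)\|f\|_1 .
\]
Consequently, if $(\eta_n)$ is bounded in $\M$ and $|\eta_n|([-K,K])\to0$ for every $K$, then $|\pr_*\eta_n-\eta_n|_T\to0$.
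\end{lemma}

\begin{proof}
For $|k|>K$ the integrand is at most $\omega(K)\sup_{|t-k|\le\omega(0)}|f'(t)|$, and we apply \eqref{e-bern} to $f'$. For $|k|\le K$ it is at most $2\|f\|_\infty\le2(1+T)\|f\|_1$.
\end{proof}

The next lemma is a form of Beurling's balayage.

\begin{lemma}\label{lem-bal}
For each $T$ there is $C_T$ with the following property. For every $\eta\in\M$ there is a function $b\colon Z\to\R$ such that $\widehat{b\tau}=\widehat\eta$ on $(-T,T)$ and $\|b\|_\infty\le C_T|\eta|_T$.
\end{lemma}

\begin{proof}
We claim that $\|f\|_1\le C_T\int|f|\,d\tau$ on $B_T$. Apply Lemma~\ref{lem-move} to Lebesgue measure on $\{|k|>K\}$, with $K$ so large that $C\omega(K)\le1/2$. This yields
\[
\|f\|_1\le2\int_{-K}^K|f|\,dk+2\int|f|\,d\tau .
\]
If the claim fails, there are $f_n\in B_T$ with $\|f_n\|_1=1$ and $\int|f_n|\,d\tau\to0$. They satisfy $|f_n(\zeta)|\le(1+T)e^{T|\Im\zeta|}$, so a subsequence converges locally uniformly to an entire function $f$ of exponential type. This function vanishes on $Z$, while $\int_{-K}^K|f|\ge1/2$. That contradicts \eqref{e-uniq}.

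By the claim, $f|_Z\mapsto\int f\,d\eta$ is a well defined functional of norm at most $C_T|\eta|_T$ on a subspace of $L^1(\tau)$. The Hahn--Banach theorem extends it to $L^1(\tau)$, where it is represented by the required $b$.
\end{proof}

\begin{definition}
A measure $\sigma=\sum_{z\in Z}w_z\delta_z\in\M$ is \emph{admissible} if $\sigma\ge c\tau$ for some $c>0$. We call the numbers $w_z$ its \emph{masses}.
\end{definition}

Admissibility leaves room for the corrections given by Lemma~\ref{lem-bal}. The constant $c$ will deteriorate during our constructions, but the individual masses will not.

\begin{lemma}\label{lem-limit}
Let $\sigma_n$ be admissible measures with masses $w^n_z$, and let $T_n$ increase to infinity. Suppose that
\begin{equation}\label{e-close}
|w^{n+1}_z-w^n_z|\le2^{-n-1}w^n_z\quad\text{for }|z|\le n,
\end{equation}
and that $\widehat\sigma_{n+1}=\widehat\sigma_n$ on $(-T_n,T_n)$. Then there is a positive $\sigma\in\M$ with support $Z$ such that $\widehat\sigma=\widehat\sigma_n$ on $(-T_n,T_n)$ for every $n$.
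\end{lemma}

\begin{proof}
By \eqref{e-close}, each $w^n_z$ converges to some $w_z>0$. Take a Schwartz function $\varphi\ge0$ such that $\varphi\ge1$ on $[-1,1]$ and $\widehat\varphi$ is supported in $(-1,1)$. The bounded function $\sigma_n*\varphi$ does not depend on $n$ once $T_n\ge1$. Since $\sigma_n\ge0$, it follows that $\sup_n\|\sigma_n\|<\infty$. Hence $\sigma_n$ converges to $\sigma=\sum w_z\delta_z$ in the sense of tempered distributions.
\end{proof}

\section{Chains with $\delta$-couplings}\label{sec-delta}

This section proves Theorem~\ref{thm-delta}.

\subsection{Necessity}
Let $H$ be a $\delta$-Laplacian with spectrum $\{\lambda_n\}$. Fix $X>0$ and a nonzero real $\varphi\in C_c^\infty(0,1)$. For large $k$ let $y$ be a real solution of $-y''=k^2y$ on the edges, subject to \eqref{e-delta}. The quantity $y^2+(y')^2/k^2$ is constant on each edge, and changes by a factor $1+O(1/k)$ at each vertex. There are finitely many vertices in $[0,X]$, so we may normalize this quantity to be $1+O(1/k)$ there.

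The function $v(x)=\varphi(x/X)y(x)$ belongs to the domain of $H$. As $k\to\infty$,
\[
\|v\|_2^2=\tfrac12X\|\varphi\|_2^2+o(1),\qquad\|(H-k^2)v\|_2\le\big(2+o(1)\big)kX^{-1/2}\|\varphi'\|_2 .
\]
Therefore $k^2$ lies within $Ck/X$ of the spectrum for all large $k$, where $C$ depends only on $\varphi$. Taking for $k$ the midpoint of $\sqrt{\lambda_n}$ and $\sqrt{\lambda_{n+1}}$, we find that $\limsup_n(\sqrt{\lambda_{n+1}}-\sqrt{\lambda_n})\le2C/X$. Since $X$ is arbitrary, \eqref{e-gap} follows.

\subsection{Extending the accelerant}
Assume \eqref{e-gap}. Choose $\kappa\ge0$ with $\lambda_0+\kappa^2\ge0$, and let $Z=\{\pm\sqrt{\lambda_n+\kappa^2}\}$. This set is symmetric and its gaps tend to zero. The measure $\tau$ is even, so the even part of an admissible measure is admissible.

\begin{lemma}\label{lem-extend}
Let $T\ge0$, and let $\sigma$ be an even admissible measure with $\widehat\sigma=2\delta_0+2A$ on $(-T,T)$, where $A\in L^2$. Then there are even admissible measures $\sigma_n$, whose masses converge to those of $\sigma$ at each point of $Z$, such that
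\[
\widehat\sigma_n=2\delta_0+2A_n\quad\text{on }(-T-2,T+2).
\]
Here $A_n$ is an accelerant on $(-T-2,T+2)$, and $A_n(s)=A(s)$ for $|s|<T-1$.
\end{lemma}

\begin{proof}
Put $W(k)=\frac1\pi\big(1+\int_{-T}^TA(s)e^{iks}ds\big)$. This function is real, even and bounded, it tends to $1/\pi$ at infinity, and $\widehat W=\widehat\sigma$ on $(-T,T)$. For $n\ge2\pi$ let $\theta_n(k)=\chi(k/n)$ and
\[
\mu_n=\theta_n\sigma+(1-\theta_n)W .
\]
The measure $\mu_n-W=\theta_n(\sigma-W)$ is finite, so its Fourier transform is bounded. By \eqref{e-vanish} that transform vanishes for $|s|<T-1$, because $\widehat\theta_n$ is supported in $[-1,1]$. Thus $\widehat\mu_n=2\delta_0+2A_n$, where $A_n$ is real, even, locally square integrable, and equal to $A$ for $|s|<T-1$.

We now move $\mu_n$ onto $Z$. The functions $\eta_n=(1-\theta_n)W$ are uniformly bounded and tend to zero locally uniformly. By Lemmas~\ref{lem-move} and~\ref{lem-bal} there are $b_n$ with $\|b_n\|_\infty\to0$ such that
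\[
\sigma_n:=\theta_n\sigma+\pr_*\eta_n+b_n\tau
\]
satisfies $\widehat\sigma_n=\widehat\mu_n$ on $(-T-3,T+3)$. The masses of $\sigma_n$ converge to those of $\sigma$.

Let $\sigma\ge c\tau$. Outside a fixed finite set of points $z$, we have $W\ge1/(2\pi)$ on $\pr^{-1}(z)$. The function $\theta_n$ varies by $O(1/n)$ on each of these intervals. Hence, uniformly in such $z$,
\[
\sigma_n(\{z\})\ge\Big(c\,\theta_n(z)+\frac{1-\theta_n(z)}{2\pi}-o(1)\Big)\tau_z\ge\Big(\min\Big\{c,\frac1{2\pi}\Big\}-o(1)\Big)\tau_z .
\]
At the remaining points the masses converge to positive numbers. So $\sigma_n$ is admissible for large $n$. We replace it by its even part, which does not change $\widehat\sigma_n$ on $(-T-3,T+3)$.

It remains to check that $A_n$ is an accelerant. Let $g\in L^2(0,T+2)$ be nonzero. Then $|\widehat g|^2\in B_{T+2}$, and \eqref{e-vanish} together with Plancherel's theorem gives
\[
\int|g|^2ds+\iint A_n(s-s')g(s)\overline{g(s')}\,ds\,ds'=\frac12\int|\widehat g|^2d\sigma_n .
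\]
The right side is positive by \eqref{e-uniq}.
\end{proof}

\subsection{Adding a generation of edges}

\begin{definition}
Let $X\ge0$ be an integer. An \emph{$X$-pair} $(\psi,\sigma)$ consists of a positive continuous function $\psi$ on $[0,X]$ and an even admissible measure $\sigma$ such that:
\begin{enumerate}
\item[(i)] $\psi(0)=1$, and $\psi''=\kappa^2\psi$ outside a finite set;
\item[(ii)] $\widehat\sigma=2\delta_0+2A$ on $(-2X,2X)$, where $A$ is the accelerant of $q=\psi'/\psi$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop-step}
Let $(\psi,\sigma)$ be an $X$-pair. Then there is an $(X+1)$-pair $(\psi^+,\sigma^+)$ such that $\psi^+(x)=\psi(x)$ for $x\le X-\frac12$ and $\widehat{\sigma^+}=\widehat\sigma$ for $|s|<2X-1$. On any given finite subset of $Z$, the masses of $\sigma^+$ can be taken arbitrarily close to those of $\sigma$.
\end{proposition}

\begin{proof}
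Apply Lemma~\ref{lem-extend} with $T=2X$, and fix a large $n$. Denote the resulting measure and accelerant by $\tilde\sigma$ and $\tilde A$. By Theorem~\ref{thm-krein}, $\tilde A$ belongs to some $\tilde q\in L^2(0,X+1)$, and $\tilde q=\psi'/\psi$ for $x<X-\frac12$. Put $\tilde\psi(x)=\exp\int_0^x\tilde q$. This is a positive function in $H^1(0,X+1)$.

Divide $[\max\{X-\frac12,0\},X+1]$ into $m$ equal edges. On each of them replace $\tilde\psi$ by the solution of $\phi''=\kappa^2\phi$ with the same values at the endpoints. The resulting function $\psi_m$ is positive and satisfies (i). As $m\to\infty$ it converges to $\tilde\psi$ in $H^1$, because the piecewise linear interpolant does, and the two interpolants differ by $O(1/m)$ in $H^1$. Thus $\psi_m'/\psi_m\to\tilde q$ in $L^2$. By Theorem~\ref{thm-krein}, the corresponding accelerants $A^{(m)}$ converge to $\tilde A$ in $L^2(-2X-2,2X+2)$ and agree with it for $|s|<2X-1$.

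The real functions
\[
V_m(k)=\frac1\pi\int_{-2X-2}^{2X+2}\big(A^{(m)}-\tilde A\big)(s)e^{iks}ds
\]
tend to zero uniformly, so $|V_m|_{2X+2}\to0$. Lemma~\ref{lem-bal} provides $b_m$, which we may take even, with $\|b_m\|_\infty\to0$ and
\[
\widehat{b_m\tau}=2\big(A^{(m)}-\tilde A\big)\quad\text{on }(-2X-2,2X+2).
\]
The measure $\tilde\sigma$ is admissible and was fixed before $m$. Hence $\tilde\sigma+b_m\tau$ is admissible for large $m$, and $(\psi_m,\tilde\sigma+b_m\tau)$ is the required pair.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm-delta}]
The pair $(1,\tau)$ is a $0$-pair. By Proposition~\ref{prop-step} we obtain $n$-pairs $(\psi_n,\sigma_n)$ that satisfy the assumptions of Lemma~\ref{lem-limit} with $T_n=2n-1$. Let $\sigma$ be the limit measure.

On every bounded interval the functions $\psi_n$ eventually coincide. They therefore define a positive function $\psi$ on $[0,\infty)$ with $\psi''=\kappa^2\psi$ on the edges of a chain. Let $a=\psi^2$. By Theorem~\ref{thm-krein}, we have $\widehat{\sigma_a}=\widehat\sigma_n=\widehat\sigma$ on $(-T_n,T_n)$ for all $n$. Hence $\sigma_a=\sigma$, and the spectrum of $H_a$ consists of the simple eigenvalues $\lambda_n+\kappa^2$. The $\delta$-Laplacian with couplings \eqref{e-alpha} has spectrum $\{\lambda_n\}$. Essential self-adjointness follows from the limit point property.
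\end{proof}

\section{Positive crystalline measures}\label{sec-cryst}

This section proves Theorem~\ref{thm-cryst}, and $Z$ need not be symmetric here. We first imitate Lebesgue measure on $Z$.

\begin{lemma}\label{lem-leb}
For each $T>0$ there is a bounded function $\beta\colon Z\to\R$ such that $\widehat{\beta\tau}=2\pi\delta_0$ on $(-T,T)$ and $\beta\ge1/2$ outside a finite set.
\end{lemma}

\begin{proof}
Let $L_K$ be Lebesgue measure on $\{|k|>K\}$, and write $dk-\tau=\eta_1+\eta_2$ with $\eta_2=L_K-\pr_*L_K$. By Lemma~\ref{lem-move} we may fix $K$ so that $|\eta_2|_T\le1/(4C_T)$.

The measure $\eta_1$ has compact support. It therefore defines a bounded functional on the Hilbert space of real $f\in L^2$ with $\widehat f$ supported in $[-T,T]$. By \eqref{e-uniq}, the evaluations at points of $Z$ span a dense subspace of the dual of this space. Since $\|f\|_2^2\le(1+T)\|f\|_1^2$ on $B_T$, there is a measure $\eta_3$ on a finite subset of $Z$ with $|\eta_1-\eta_3|_T\le1/(4C_T)$. Lemma~\ref{lem-bal}, applied to $\eta_1+\eta_2-\eta_3$, gives $b$ with $\|b\|_\infty\le1/2$. We take $\beta\tau=\tau+\eta_3+b\tau$.
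\end{proof}

For a positive $\eta\in\M$ and $0<h\le1$, put $P=2\pi/h$. Let $\eta^h$ be the sum of the translates of $\chi(\cdot/P)\eta$ by all multiples of $P$. We write
\[
\eta^h=\chi(\cdot/P)\eta+\eta^h_\circ ,
\]
so that $\eta^h_\circ$ is the sum of the nontrivial translates.

\begin{lemma}\label{lem-per}
\begin{enumerate}
\item The measures $\eta^h_\circ$ are bounded in $\M$, and $\eta_\circ^h([-K,K])\to0$ as $h\to0$ for every $K$.
\item The Fourier transform of $\eta^h$ is a measure supported on $h\Z$.
\item If the restriction of $\widehat\eta$ to $(-T,T)$ is a measure supported on $h\Z$, then $\widehat{\eta^h}=\widehat\eta$ for $|s|<T-h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $\chi(x)\le C/(1+x^2)$, and from $\chi(x+m)\le4x^2/m^2$ for $|x|\le1/2$ and integers $m\ne0$. Since $\eta^h$ is $P$-periodic,
\[
\widehat{\eta^h}=h\sum_{j\in\Z}c_j\delta_{jh},\qquad c_j=\int\chi(k/P)e^{-ijhk}d\eta(k),
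\]
which proves (2).

For (3), let $\widehat\eta=\sum d_j\delta_{jh}$ on $(-T,T)$, and put $Q(k)=\frac1{2\pi}\sum d_je^{ijhk}$. If $|jh|<T-h$, then \eqref{e-vanish} allows us to replace $\eta$ by $Q\,dk$ in the formula for $c_j$. For an integer $l$, the integral $\int\chi(k/P)e^{ilhk}dk$ equals $P$ if $l=0$ and vanishes otherwise. Hence $hc_j=d_j$.
\end{proof}

We say that a measure is \emph{$T$-discrete} if its Fourier transform is, on $(-T,T)$, a finite combination of Dirac masses at dyadic rationals.

\begin{proposition}\label{prop-cryst}
Let $T\ge0$, and let $\sigma$ be admissible and $T$-discrete. Then there is an admissible $(T+1)$-discrete measure $\sigma^+$ with $\widehat{\sigma^+}=\widehat\sigma$ for $|s|<T-1$. On any given finite subset of $Z$, its masses can be taken arbitrarily close to those of $\sigma$.
\end{proposition}

\begin{proof}
Take $\beta$ from Lemma~\ref{lem-leb} for the parameter $T+1$. Since $\sigma$ is admissible, there is $\eps>0$ such that $\eta=\sigma-\eps\beta\tau$ is positive. This measure is $T$-discrete. Let $h=2^{-N}$ be so small that the atoms of $\widehat\eta$ in $(-T,T)$ lie in $h\Z$.

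By Lemma~\ref{lem-per}(1) and Lemma~\ref{lem-move}, we have $|\pr_*\eta^h_\circ-\eta^h_\circ|_{T+1}\to0$ as $h\to0$. Lemma~\ref{lem-bal} then gives $b_h$ with $\|b_h\|_\infty\to0$ such that
\[
\sigma^+:=\chi(\cdot/P)\eta+\pr_*\eta^h_\circ+\eps\beta\tau+b_h\tau
\]
is carried by $Z$ and satisfies
\[
\widehat{\sigma^+}=\widehat{\eta^h}+2\pi\eps\delta_0\quad\text{on }(-T-1,T+1).
\]
By Lemma~\ref{lem-per}, $\sigma^+$ is $(T+1)$-discrete. For $|s|<T-1$ the same lemma gives $\widehat{\sigma^+}=\widehat\eta+2\pi\eps\delta_0=\widehat\sigma$.

As $h\to0$, each mass of $\sigma^+$ tends to the corresponding mass of $\eta+\eps\beta\tau=\sigma$. The first two terms of $\sigma^+$ are positive, so its mass at $z$ is at least $(\eps/2-\|b_h\|_\infty)\tau_z$ whenever $\beta(z)\ge1/2$. This covers all but a fixed finite set of points. Thus $\sigma^+$ is admissible for small $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cryst}]
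Start from $\sigma_0=\tau$, which is trivially $0$-discrete. Proposition~\ref{prop-cryst} yields admissible $n$-discrete measures $\sigma_n$ to which Lemma~\ref{lem-limit} applies with $T_n=n-1$. The limit has support $Z$ and is $T$-discrete for every $T$.
\end{proof}

\section{Chains with Kirchhoff conditions}\label{sec-kirch}

In this section we turn a crystalline measure into a weighted chain. We use two standard facts, see e.g.\ \cite{Lev96}. The first is a form of the Phragm\'en--Lindel\"of principle:
\begin{equation}\label{e-PL}
\text{if $f$ is bounded and holomorphic in $\C_+$ and $f(iy)=O(e^{-sy})$, then }|f(\zeta)|\le\|f\|_\infty e^{-s\Im\zeta}.
\end{equation}
The second is Harnack's inequality:
\begin{equation}\label{e-harnack}
\text{if $F$ is holomorphic in $\C_+$ and $\Re F>0$, then }\Re F(iy)\ge\Re F(i)/y\text{ for }y\ge1 .
\end{equation}
For a nonzero even positive measure $\sigma$ with $\int(1+k^2)^{-1}d\sigma<\infty$, put
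\[
F_\sigma(\zeta)=\int\frac{-i\zeta}{k^2-\zeta^2}\,d\sigma(k),\qquad\text{so that}\qquad\Re F_\sigma(\zeta)=\int\frac{\Im\zeta}{|k-\zeta|^2}\,d\sigma(k)>0 .
\]
This function determines $\sigma$.

\subsection{The direct problem}
Given lengths $\ell_j$ and weights $a_j$, consider the recursion
\begin{equation}\label{e-rec}
f_j(\zeta)=e^{2i\ell_j\zeta}\,\frac{f_{j+1}(\zeta)+r_j}{1+r_jf_{j+1}(\zeta)},\qquad r_j=\frac{a_j-a_{j+1}}{a_j+a_{j+1}} .
\end{equation}

\begin{lemma}\label{lem-direct}
Let $a$ be a weighted chain.
\begin{enumerate}
\item There are holomorphic functions $f_j$ on $\C_+$ with $|f_j|<1$ that satisfy \eqref{e-rec} and
\[
f_0=\frac{a_0F_{\sigma_a}-1}{a_0F_{\sigma_a}+1}.
\]
\item If holomorphic functions $\tilde f_0,\dots,\tilde f_n$ of modulus at most $1$ also satisfy \eqref{e-rec} for $j<n$, then $|f_0(\zeta)-\tilde f_0(\zeta)|\le2e^{-2x_n\Im\zeta}$.
\end{enumerate}
\end{lemma}

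\begin{proof}
Let $u=u_\zeta$. Take $v=u$ in \eqref{e-weyl} and integrate by parts on $[0,x]$. We obtain
\[
\Re\frac{(au')(x)\bar u(x)}{i\zeta}=\Im\zeta\int_x^\infty a\Big(\frac{|u'|^2}{|\zeta|^2}+|u|^2\Big)dt>0 .
\]
So $F(x)=i\zeta u(x)/(au')(x)$ is continuous in $x$ and has positive real part. By \eqref{e-sigma}, $F(0)=F_{\sigma_a}(\zeta)$. On the $j$-th edge $u$ is a combination of $e^{\pm i\zeta x}$, which makes $(a_jF-1)/(a_jF+1)$ a constant multiple of $e^{-2i\zeta x}$. Let $f_j$ be its value at $x_j$. The continuity of $F$ at $x_{j+1}$ is then exactly \eqref{e-rec}.

The M\"obius maps in \eqref{e-rec} are Lipschitz on the closed unit disc, so $|f_0-\tilde f_0|\le C_ne^{-2x_n\Im\zeta}$. By \eqref{e-PL} the constant $C_n$ can be replaced by $2$.
\end{proof}

\subsection{The inverse problem}

\begin{definition}
A holomorphic function $F$ on $\C_+$ is \emph{$(h,T)$-regular} if there is a real polynomial $p$ such that $F(iy)=p(e^{-hy})+O(e^{-Ty})$ as $y\to\infty$. It is \emph{dyadic} if for every $T>0$ it is $(h,T)$-regular for some $h=2^{-N}$.
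\end{definition}

Both properties are preserved by composition with a real M\"obius map that is finite at the limit $F(i\infty)$.

\begin{lemma}\label{lem-dyadic}
If an even positive $\sigma\in\M$ is $T$-discrete for every $T$, then $F_\sigma$ is dyadic.
\end{lemma}

\begin{proof}
Let $\widehat\sigma=\sum d_s\delta_s$ on $(-T-2,T+2)$. The coefficients $d_s$ are real. Put $Q(k)=\frac1{2\pi}\sum d_se^{isk}$. Choose a smooth $\theta$ that vanishes on $[-T,T]$ and equals $1$ outside $(-T-1,T+1)$. Then
\[
\frac y{k^2+y^2}=\frac12\int(1-\theta(s))e^{-y|s|-iks}ds+\frac12\int\theta(s)e^{-y|s|-iks}ds .
\]
For $y\ge1$, two integrations by parts bound the second term by $Cy^2e^{-Ty}/(1+k^2)$. The first term is therefore integrable in $k$, and by \eqref{e-vanish} its integral against $\sigma-Q$ is zero. Consequently
\[
F_\sigma(iy)=\int\frac{y\,d\sigma(k)}{k^2+y^2}=\frac12\sum d_se^{-y|s|}+O(y^2e^{-Ty}).
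\]
Since $T$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-kirch}]
Let $Z=\{\pm\sqrt{\lambda_n}\}$, and let $\sigma$ be the even part of the measure given by Theorem~\ref{thm-cryst}. Put $F_0=F_\sigma$. This function is dyadic and has positive real part in $\C_+$. It is meromorphic in $\C$, with a pole at every point of $Z$. We remove the edges one at a time.

Suppose that a dyadic function $F_j$ with positive real part has been constructed. If $F_j(i\infty)$ were zero, then $F_j(iy)$ would decay exponentially, contrary to \eqref{e-harnack}. So we may define
\[
a_j=\frac1{F_j(i\infty)}>0,\qquad f_j=\frac{a_jF_j-1}{a_jF_j+1}.
\]
The function $f_j$ is dyadic, with $|f_j|<1$ and $f_j(i\infty)=0$. If $f_j\not\equiv0$, then by \eqref{e-PL} it cannot decay faster than every exponential along the imaginary axis. Hence $f_j(iy)\sim re^{-2\ell_jy}$ for some real $r\ne0$ and some dyadic rational $\ell_j>0$. The function $g_j=e^{-2i\ell_j\zeta}f_j$ is dyadic, and $|g_j|\le1$ by \eqref{e-PL}.

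If $g_j$ is not constant, then $|g_j|<1$. Moreover $|r|<1$, since otherwise $1-rg_j$ would violate \eqref{e-harnack}. Thus
\[
F_{j+1}=\frac1{a_j}\,\frac{1+g_j}{1-g_j}
\]
is again dyadic with positive real part. With these definitions the functions $f_j$ satisfy \eqref{e-rec}.

The procedure stops only if $f_j\equiv0$ or $g_j$ is constant. In either case \eqref{e-rec} would make $F_0$ a quotient of two exponential polynomials. The denominator would vanish on $Z$, which is impossible by \eqref{e-uniq}. So the procedure continues indefinitely.

We claim that $x_j=\ell_0+\dots+\ell_{j-1}$ tends to infinity. Fix $T$, and let $F_0$ be $(h,T)$-regular. As long as $2x_{j+1}<T$, induction shows that $2\ell_j\in h\Z$ and that $F_{j+1}$ is $(h,T-2x_{j+1})$-regular. Each of these steps increases $x_j$ by at least $h/2$. Hence $x_j\ge T/2$ for large $j$, as claimed.

The numbers $\ell_j$ and $a_j$ therefore define a weighted chain $a$. Letting $n\to\infty$ in Lemma~\ref{lem-direct}(2), we see that $f_0$ coincides with the function attached to this chain. Thus $F_{\sigma_a}=F_\sigma$ and $\sigma_a=\sigma$. The spectrum of $H_a$ consists of the simple eigenvalues $\lambda_n$.
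\end{proof}

\section{General quantum graphs}\label{sec-general}

We conclude by comparing \eqref{e-gap} with what is necessary on an arbitrary graph. Constant edge weights can be removed by rescaling functions, so the next statement also covers weighted graphs.

\begin{proposition}\label{prop-nec}
Consider a metric graph of infinite total length. Let $H$ be a self-adjoint operator with compact resolvent that extends $-d^2/dx^2$, defined on the smooth functions compactly supported inside an edge. Then its eigenvalues, counted with multiplicity, satisfy
\begin{equation}\label{e-density}
\lim_{R\to\infty}\frac1R\inf_{k\ge0}\#\{n\;\colon\;k^2\le\lambda_n\le(k+R)^2\}=\infty .
\end{equation}
\end{proposition}

\begin{proof}
Choose $m$ disjoint compact intervals inside the edges, of total length $L$. Their Dirichlet eigenfunctions with wave numbers in $[k,k+R]$ span a space of dimension at least $LR/\pi-m$. Requiring the derivatives to vanish at the $2m$ endpoints leaves a subspace $V$ of dimension at least $LR/\pi-3m$. Extended by zero, the elements of $V$ belong to the domain of $H$.

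Write $[k^2,(k+R)^2]=[c-d,c+d]$. Then $\|(H-c)u\|\le d\|u\|$ on $V$. Hence no nonzero $u\in V$ is orthogonal to all eigenfunctions with eigenvalue in this interval, and there are at least $\dim V$ such eigenvalues. Since $L$ is arbitrarily large, \eqref{e-density} follows.
\end{proof}

In particular, suppose that $0\le\lambda_0<\lambda_1<\cdots$ tends to infinity and that $\sqrt{\lambda_{n+1}}-\sqrt{\lambda_n}$ has a limit. Then this sequence is the simple spectrum of some quantum graph of infinite length if and only if the limit is zero. For irregular sequences, \eqref{e-density} cannot replace \eqref{e-gap} in Theorem~\ref{thm-kirch}, even if the gaps are small.

\begin{proposition}
For every $\eps\in(0,1)$ there is a sequence that satisfies \eqref{e-density} and $\limsup_n(\sqrt{\lambda_{n+1}}-\sqrt{\lambda_n})=\eps$, but is not the spectrum of any weighted chain with Kirchhoff conditions.
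\end{proposition}

\begin{proof}
Delete from $0,1,2,\dots$ all $\lambda$ such that $|\sqrt\lambda-m|<\eps/2$ for some integer $m\ge1$. The remaining sequence has the two stated properties. Suppose that it is the spectrum of a weighted chain $a$.

By Dirichlet's approximation theorem there are integers $m_r\ge1$ such that $e^{2i\ell_jm_r}\to1$ as $r\to\infty$, for every $j$. Let $f_0^{(n)}$ be obtained from \eqref{e-rec} by starting with $f_n=0$. Then $f_0^{(n)}(\zeta+m_r)\to f_0^{(n)}(\zeta)$ for each $n$. By Lemma~\ref{lem-direct}(2) the same holds for $f_0$, and hence for $F_{\sigma_a}$. Convergence of the Poisson integrals implies that the translates $\sigma_a(\cdot+m_r)$ converge vaguely to $\sigma_a$. All of them vanish on $(-\eps/2,\eps/2)$. But $\sigma_a$ has an atom at $0$, a contradiction.
\end{proof}

\begin{remark}
Arbitrary finite multiplicities can be prescribed if disconnected graphs are allowed. Split the distinct eigenvalues into infinitely many subsequences according to the power of $2$ that divides $n+1$. Each subsequence still satisfies \eqref{e-gap}. Put the additional copies of each eigenvalue into distinct subsequences that do not contain it, and take the disjoint union of the corresponding chains. In this way Corollary~\ref{cor-zeta} also holds with the zeros counted with multiplicity.
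\end{remark}

\begin{remark}
Our constructions need either the couplings $\alpha_j$ or the weights $a_j$. We do not know which sequences are spectra of infinite graphs with unweighted Kirchhoff conditions, nor whether the Riemann zeros are among them. For weighted Kirchhoff chains, Theorem~\ref{thm-kirch} and Proposition~\ref{prop-nec} do not amount to a full characterization.
\end{remark}

\end{document}
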